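\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Mbb}{\mathbb{M}}
\newcommand{\gcal}{\mathcal{G}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\go}{\mathsf{go}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\wit}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Complete and Incomplete Logics for Coalgebras}
\author{Claude}
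\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The modal logic of a set functor is axiomatised in rank 1, but
particular classes of systems are specified by further axioms of arbitrary
rank. We determine exactly for which functors and modalities completeness
survives the addition of arbitrary axioms. The answer depends on one number,
the \emph{width}, which counts the successors that can influence the
modalities. No assumption is made on the functor, and the modalities need not
be monotone. The argument has three parts.

Part I shows that, for a finite signature of finite width, every algebra has a
J\'onsson-Tarski representation that preserves all equations. Hence every
axiomatic extension is strongly complete.

Part II shows that every coalgebraic logic of width at least two simulates all
deterministic machines, and that every logic of infinite width also simulates a
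weak form of counting.

Part III derives a trichotomy. Consequence between axioms is decidable,
$\Sigma^0_1$-complete or $\Pi^1_1$-hard, according as the width is at most one,
finite and at least two, or infinite. In the last case a single axiom produces
a logic that is incomplete for every semantics in powerset algebras, and
completeness is undecidable.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper asks how far the generic completeness theory of coalgebraic logic
can be extended to axioms with nested modalities. Its first two parts supply a
positive and a negative tool, and the third combines them.

\medskip\noindent Part I attaches a width to each set of predicate liftings and
constructs canonical coalgebras. In finite width they validate every equation
of the algebra from which they are built.

\medskip\noindent Part II proves a simulation theorem that is uniform in the
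functor. All it needs is one transition in which two successors matter or, for
counting, transitions in which arbitrarily many matter.

\medskip\noindent Part III writes down axioms for the simulated machines and
obtains undecidable and incomplete logics. Together with Part I, this
classifies all set functors and all finite signatures.

\bigskip The starting point is the work of Kurz and Rosick\'y \cite{KR}. They
associate a logic $L_T$ with each functor $T:\Set\to\Set$. If $T$ preserves
finite sets and weakly preserves cofiltered limits, they represent every
$L_T$-algebra inside the complex algebra of a $T$-coalgebra, and deduce strong
completeness. In classical modal logic much of the value of such a
representation lies in the further equations that it preserves, for these give
completeness in the presence of frame conditions. The theorem of \cite{KR}
covers equations of rank 1, and the question of other equations is explicitly
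left aside in \cite[Section 5]{KR}. Later work found sufficient conditions on
the axioms \cite{PS,DP,Dahl,FS}.

For Kripke frames, one knows that some condition on the axioms is necessary.
For an arbitrary functor the known counterexamples cannot simply be imported.
A coalgebraic logic may have no monotone modality and no closed formulas other
than truth and falsity. It may even be unable to say that \emph{some} successor
has a given property (Example~\ref{ex:parity}). One might therefore expect the
behaviour of axiomatic extensions to vary widely from one functor to another.

We show that there are three cases. Let $\Lambda$ be a finite set of predicate
liftings for any set functor $T$. Its width $w$ is the supremum of the number of
points on which the modalities depend at a single $t\in TX$, with $X$ finite.
Write $\gamma\models\varphi$ if every $T$-coalgebra validating $\gamma$
validates $\varphi$. Theorem~\ref{thm:main} establishes the following table.
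\begin{center}
\begin{tabular}{c|l|l}
width & axiomatic extensions & the relation $\gamma\models\varphi$\\\hline
$w\le1$ & all canonical and strongly complete & decidable\\
$2\le w<\infty$ & all canonical and strongly complete & $\Sigma^0_1$-complete\\
$w=\infty$ & some incomplete, and it is undecidable which & $\Pi^1_1$-hard
\end{tabular}
\end{center}
Both lower bounds hold for a fixed $\gamma$. So in infinite width no effective
proof system can restore completeness. Neither can a more generous choice of
functor: our incomplete logic stays incomplete for all Boolean algebras with
countable joins. For the logics of \cite{KR} we conclude that the strong
completeness theorem extends to arbitrary axioms if and only if each predicate
lifting of $T$ has finite width (Corollary~\ref{cor:KR}).

\head{Further related work} The model for Part I is Bellissima's theorem
\cite{Bell} that all normal extensions of $\mathbf{KAlt}_n$ are canonical.
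Lemma~\ref{lem:local} is the familiar locality argument for that result. For
axioms without nested modalities, completeness goes back to Lewis \cite{Lewis}
and canonicity to Surendonk \cite{Sur}; coalgebraic versions are due to
Schr\"oder and Pattinson \cite{SP} and to Forster and Schr\"oder \cite{FS}.
Bounded width is known as bounded essential arity in the theory of promise
constraint satisfaction \cite{BBKO}.

For Kripke semantics the last row of the table is classical. Incomplete logics
were found by Thomason \cite{Th72,Th74} and Fine \cite{Fine}, and Blok
\cite{Blok} showed how abundant they are. Incompleteness was extended to
neighbourhood frames by Gerson \cite{Ger} and to complete and countably
complete algebras by Litak \cite{Lit}; see \cite{HL} for the history. Thomason
also proved that frame consequence is as hard as second-order logic
\cite{Th75} and that completeness is undecidable \cite{Th82}. We borrow several
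techniques from this tradition: simulation of one modal logic in another
\cite{KW}, the coding of word problems by deterministic modalities \cite{Kr},
and frame formulas and Chagrov's scheme for undecidable properties \cite{CZ}.
What is new is a simulation that works for every functor, a counting principle
weak enough to be available whenever the width is infinite, and the resulting
exact classification.

\section{Introduction to Part I: Axioms and Width}

Throughout, $T:\Set\to\Set$ is a functor with $T1\neq\emptyset$; this excludes
only the constantly empty functor. By the Yoneda lemma, an $n$-ary
\emph{predicate lifting} is a map $\lambda:T(2^n)\to2$. For $t\in TX$ and
$v:X\to2^n$ put $\lambda_t(v)=\lambda(Tv(t))$, so that
\[
\lambda_{Tf(t)}(v)=\lambda_t(v\circ f).
\]
A \emph{signature} $\Lambda$ is a set of predicate liftings of finite arity. A
$\Lambda$-algebra is a Boolean algebra with an arbitrary $n$-ary operation for
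each $n$-ary $\lambda\in\Lambda$. Formulas are terms, and we pass freely between
formulas and equations. The \emph{complex algebra} of a coalgebra $\xi:X\to TX$
is the powerset $\Pow X$ with the operations
$\lambda(v)=\{x\mid\lambda_{\xi(x)}(v)=1\}$. A coalgebra \emph{validates} a
formula if its complex algebra does. We call $t\in TX$ \emph{finitely
supported} if it is in the image of $Tf$ for some $f:I\to X$ with $I$ finite
and non-empty. A coalgebra is finitely supported if every $\xi(x)$ is.

A formula has \emph{rank 1} if it is a Boolean combination of modalities
applied to Boolean formulas. It is \emph{sound} if it is true at every
$t\in TX$ under every valuation in $\Pow X$.

\begin{definition}[extensions]
The logic $L=L(T,\Lambda)$ is equational logic with the Boolean axioms and all
sound formulas of rank 1. Its models are the \emph{$L$-algebras}. Adding a set
$\Gamma$ of arbitrary axioms gives the \emph{extension} $L\oplus\Gamma$. We
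write $\Gamma\models\varphi$ if every coalgebra validating $\Gamma$ validates
$\varphi$. The extension is
\begin{enumerate}[(1)]
\item \emph{complete} if it derives every $\varphi$ with
$\Gamma\models\varphi$;
\item \emph{canonical} if, for each of its algebras $A$, the Stone space $SA$
carries a coalgebra that validates $\Gamma$ and makes the Stone embedding
$A\to\Pow SA$ a homomorphism.
\end{enumerate}
\end{definition}

A canonical extension is strongly complete for both local and global
consequence from premises: apply the definition to the Lindenbaum algebra or to
its quotient by the premises. If $\Lambda$ consists of all predicate liftings,
then $L$ is the logic $L_T$ of \cite{KR} in its canonical presentation. Every
consistent logic with axioms of rank 1 has the form $L(T,\Lambda)$ \cite{SP}.

\begin{definition}[width]
Let $X$ be finite and $t\in TX$. A point $x\in X$ is \emph{essential} for $t$
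if $\lambda_t(v)\ne\lambda_t(v')$ for some $\lambda\in\Lambda$ and some $v,v'$
that differ only at $x$. The \emph{width} of $\Lambda$ is the supremum in
$\Nbb\cup\{\infty\}$ of the number of essential points, over all such $X$ and
$t$. The width of $\lambda$ is that of $\{\lambda\}$.
\end{definition}

A finite signature has finite width if and only if each of its members has.

\begin{example}
With their usual modalities, streams and the ultrafilter functor have width 1.
Deterministic automata over $n$ letters and Kripke frames with at most $n$
successors per point have width $n$. The boxes of Kripke frames and of
neighbourhood frames, the graded diamonds, and the modality `with probability
at least $1/2$' have infinite width.
\end{example}

\head{Notation for finite signatures.} If $\Lambda$ is finite, let $k\ge1$
bound its arities and put $C=2^k$ and $D=2^\Lambda$. A map $v:X\to C$ is a
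\emph{colouring}. Letting each $\lambda$ ignore superfluous arguments, we
collect all modalities into one function
\[
F_t:C^X\to D,\qquad F_t(v)=(\lambda_t(v))_{\lambda\in\Lambda}.
\]
A $k$-tuple $v$ of formulas is also called a colouring, and may be specified by
giving its colours on the cells of a finite partition defined by formulas.
Expressions such as $[F(v)=d]$ and $[F(v)\ne F(v')]$ then abbreviate formulas in
the evident way.

\begin{lem}\label{lem:fingen}
Let $\Lambda$ be finite, of width at most $w$, where $1\le w<\infty$. For every
finitely supported $t\in TX$ there are $t'\in Tw$ and $f:w\to X$ with
$F_t=F_{Tf(t')}$.
\end{lem}

\begin{proof}
We may assume that $X$ is finite and non-empty. Changing colours one point at a
time shows that $F_t(v)$ depends only on the colours of the essential points.
Choose $g:X\to w$ and $f:w\to X$ such that $fg$ fixes these points, and put
$t'=Tg(t)$.
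\end{proof}

\begin{rem}
It follows that a finite signature has finite width if and only if the number
of functions $F_t$ with $t\in Tn$ is polynomially bounded in $n$. Indeed, the
lemma gives the bound $O(n^w)$. Conversely, pushing an element with $m$
essential points along injections into a large $n$ gives at least $\binom nm$
functions.
\end{rem}

\section{Canonical Coalgebras}

We identify a Boolean algebra $A$ with the clopen subsets of $SA$. Let
$\Lambda$ be finite. A \emph{type} on a non-empty Stone space $X$ is a function
$G$ from continuous colourings of $X$ to $D$ with the following property: for
each continuous $\pi:X\to I$ with $I$ finite, there is $t\in TI$ such that
\begin{equation}\label{eq:type}
G(v\circ\pi)=F_t(v)\qquad\text{for all }v:I\to C.
\end{equation}
For an $L$-algebra $A$ and $u\in SA$, let $G_u(v)$ be the unique $d$ such that
$[F(v)=d]$ belongs to $u$.

\begin{lem}\label{lem:onestep}
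$G_u$ is a type on $SA$.
\end{lem}

\begin{proof}
Let $I=\{1,\dots,n\}$. Put $\beta_i=p_i\wedge\bigwedge_{j<i}\neg p_j$ for $i<n$
and $\beta_n=\bigwedge_{j<n}\neg p_j$. For $v:I\to C$ let $\hat v$ have colour
$v(i)$ on $\beta_i$. The rank 1 formula
\[
\bigvee_{t\in TI}\ \bigwedge_{v:I\to C}\,[F(\hat v)=F_t(v)]
\]
has only finitely many distinct disjuncts. It is sound: under a valuation in
$\Pow Z$ the $\beta_i$ are the fibres of a map $h:Z\to I$, and $t'\in TZ$
satisfies the disjunct indexed by $Th(t')$. Now evaluate the formula in $A$ at
$p_i=\pi^{-1}(i)$.
\end{proof}

Call a clopen set $U$ \emph{influential} for a type $G$ if $G(v)\neq G(v')$ for
some continuous $v,v'$ that agree outside $U$. Let $\supp G$ be the set of
points all of whose clopen neighbourhoods are influential. Note that if $G(v)$
depends only on the restriction of $v$ to a closed set, then this set contains
$\supp G$.

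\begin{lem}\label{lem:supp}
Let $G$ be a type on $X$.
\begin{enumerate}[\em(1)]
\item $G(v)$ depends only on the restriction of $v$ to $\supp G$.
\item If $\Lambda$ has finite width $w$, then $|\supp G|\le w$.
\item For each finite clopen partition of $X$ there is a finitely supported
$t\in TX$ with two properties. For arbitrary $v$, the value $F_t(v)$ depends
only on the restriction of $v$ to $\supp G$. If $v$ is continuous and constant
on $B\cap\supp G$ for each block $B$, then $F_t(v)=G(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $v,v'$ agree on $\supp G$. By compactness, the clopen set on
which they differ is a finite disjoint union of clopen sets that are not
influential. Change $v$ into $v'$ on one of these at a time.

(2) Given $w+1$ points of $\supp G$, choose disjoint clopen neighbourhoods
$U_j$ and colourings $v_j,v_j'$ showing that they are influential. Take a
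finite clopen partition $\pi:X\to I$ through which all $U_j,v_j,v'_j$ factor,
and $t$ as in \eqref{eq:type}. Changing $v_j$ into $v_j'$ block by block, we
find inside each $U_j$ a block that is essential for $t$. This contradicts the
definition of $w$.

(3) Let $\pi:X\to I$ be the partition and let $t'\in TI$ satisfy
\eqref{eq:type}. Choose a section $s$ of $\pi$ that picks a point of $\supp G$
from every block containing one. For $t=Ts(t')$ and arbitrary $v$ we have
$F_t(v)=G(v\circ s\circ\pi)$. Both properties follow from (1).
\end{proof}

The next lemma holds for an arbitrary signature.

\begin{lem}\label{lem:local}
Let $\xi$ be a coalgebra on $SA$ for which $A\to\Pow SA$ is a homomorphism.
Suppose that each function $\lambda_{\xi(u)}$ depends only on the colours of
finitely many points. Then $\xi$ validates every formula valid in $A$.
\end{lem}

\begin{proof}
By induction, the truth of a formula at a point depends only on the restriction
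of the valuation to some finite set. On a finite set, every valuation agrees
with a clopen one.
\end{proof}

\begin{thm}\label{thm:tame}
If $\Lambda$ is finite and has finite width, then every extension of $L$ is
canonical. The coalgebras can be chosen finitely supported.
\end{thm}

\begin{proof}
For $u\in SA$, the set $\supp G_u$ is finite. Obtain $\xi(u)$ from
Lemma~\ref{lem:supp}(3), using a partition that separates its points. Then
$F_{\xi(u)}(v)=G_u(v)$ for all continuous $v$, which says that the Stone
embedding is a homomorphism. Apply Lemma~\ref{lem:local}.
\end{proof}

\head{The logic of all predicate liftings.} For $L_T$ one element $\xi(u)$ has
to serve infinitely many modalities. The hypothesis of \cite{KR}, that
$T(\lim X_i)\to\lim TX_i$ is onto for cofiltered diagrams, provides such an
element. But that element need not satisfy Lemma~\ref{lem:local}, as the
ultrafilter functor shows. We have to choose it with more care.

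\begin{thm}\label{thm:LT}
Let $T$ preserve finite sets and weakly preserve cofiltered limits. If every
predicate lifting of $T$ has finite width, then every extension of $L_T$ is
canonical.
\end{thm}

\begin{proof}
For $k\geq1$ the liftings of arity at most $k$ form a finite signature
$\Lambda_k$ of finite width. For this signature, $F_t(v)$ and $Tv(t)$ determine
each other.

A \emph{family} on a non-empty Stone space $X$ consists of elements
$\tau_\pi\in TI$, one for each continuous map $\pi:X\to I$ to a finite set,
such that $\tau_{h\pi}=Th(\tau_\pi)$. For each $k$ it determines a
$\Lambda_k$-type, whose support we denote by $\supp_k\tau$. If $|I|\le2^k$, then
an injection $I\to2^k$ is split, so $T$ maps it to an injection. This has two
consequences. First, $\tau_\pi$ depends only on the restriction of $\pi$ to
$\supp_k\tau$. Second, the element $t$ in \eqref{eq:type} is unique, so by
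Lemma~\ref{lem:onestep} each ultrafilter of an $L_T$-algebra $A$ defines a
family on $SA$. By Lemma~\ref{lem:local} it suffices, given a family $\tau$ on
$X$, to find $t\in TX$ such that $T\pi(t)=\tau_\pi$ for all continuous $\pi$
and each $\lambda_t$ depends on finitely many points.

Say that $(Y,\sigma)$ \emph{covers} $(X,\tau)$ if there is a continuous
$f:Y\to X$ with $\sigma_{\pi f}=\tau_\pi$ for all $\pi$. In that case
\begin{equation}\label{eq:cover}
\supp_k\tau\subseteq f(\supp_k\sigma).
\end{equation}
Starting from $(X_0,\tau^0)=(X,\tau)$, choose for each $k\ge1$ a cover
$(X_k,\tau^k)$ of $(X_{k-1},\tau^{k-1})$ with $|\supp_k\tau^k|$ as large as
possible. The maximum exists by Lemma~\ref{lem:supp}(2). Let $Y=\lim X_k$.
Continuous maps from $Y$ to finite sets factor through some $X_k$, and any two
factorisations agree at a later stage. Hence $Y$ carries a family $\sigma$
covering every $\tau^k$. By \eqref{eq:cover} and maximality, all covers of
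$(Y,\sigma)$ have $k$-supports of the same size as $\sigma$, for every $k$.

Let $Z=\beta Y$ be the \v Cech-Stone compactification of the \emph{set} $Y$.
The points of $Y$ are isolated in $Z$. For continuous $\pi:Z\to I$ put
$\sigma'_\pi=\sigma_{\pi'}$, where $|I|\le 2^k$ and $\pi':Y\to I$ is any map
that is continuous for the original topology and agrees with $\pi$ on the
finite set $\supp_k\sigma$. Since $\pi'$ can be chosen to serve finitely many
$k$ at once, this is well defined and is a family. It covers $\sigma$ along the
canonical map $Z\to Y$, and $\supp_k\sigma'\subseteq\supp_k\sigma$ consists of
isolated points of $Z$.

As $Z$ is the cofiltered limit of its finite continuous quotients, there is
$t'\in TZ$ with $T\pi(t')=\sigma'_\pi$ for all continuous $\pi$. The elements
$T\pi(t')$ for \emph{arbitrary} $\pi:Z\to I$ form a family $\sigma''$ on the
compactification $\beta Z$ of the set $Z$, and $\sigma''$ covers $\sigma'$.
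Their $k$-supports have the same finite size. So by \eqref{eq:cover} every
ultrafilter in $\supp_k\sigma''$ converges to an isolated point of $Z$, and is
therefore principal. Thus each $\lambda_{t'}$ depends on finitely many points
of $Z$. Let $t$ be the image of $t'$ along $Z\to Y\to X$.
\end{proof}

\head{Patterns.} Let $\Lambda$ be finite again, of any width. There may be no
diamond in the language, but a dependence on a successor can be certified by
extra variables. For colourings $v,v'$ and a formula $\varphi$, put
\[
\wit{v,v'}\varphi=[F(v)\neq F(v'')],\qquad
\text{where $v''$ is $v'$ on $\varphi$ and $v$ on $\neg\varphi$.}
\]
Clearly $\wit{v,v'}\bot=\bot$. If the modalities at a point $y$ depend only on
the colours of a set $R(y)$, then
\begin{equation}\label{eq:wit}
y\in\wit{v,v'}U\quad\Longrightarrow\quad R(y)\cap U\ne\emptyset.
\end{equation}

\begin{definition}[pattern]
A \emph{pattern} is a formula
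$\beta\wedge\bigwedge_{i=1}^n\wit{v_i,v_i'}\psi_i$, where $n\ge0$, the formula
$\beta$ is Boolean, and the $\psi_i$ are patterns. The $v_i,v_i'$ must be tuples
of distinct variables that are used nowhere else in the whole pattern.
\end{definition}

\begin{prop}\label{prop:pattern}
For every pattern $\psi$, the logic $L\oplus\neg\psi$ is complete.
\end{prop}

\begin{proof}
Let $A$ be the Lindenbaum algebra, and make $SA$ into a Kripke frame by
$R(u)=\supp G_u$. Let $\psi^\circ$ be the ordinary modal formula obtained by
replacing each $\wit{v,v'}$ by $\Diamond$.

We claim that $\psi^\circ$ is not satisfiable in this frame. Otherwise its truth
at some point is witnessed by finitely many points, so we may take the
valuation to be clopen. If $y\in R(u)$ lies in a clopen set $U$, then $U$ is
influential for $G_u$, so $u\in\wit{v,v'}U$ for suitable continuous $v,v'$.
Choosing values for the tuples $v,v'$ in this way, from the innermost to the
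outermost, we get $\psi\ne\bot$ in $A$. This is a contradiction.

Now suppose that $\varphi$ is not derivable. Define $\xi(u)$ by
Lemma~\ref{lem:supp}(3), using the partition generated by the subformulas of
$\varphi$. By induction, under the canonical valuation each of these
subformulas denotes its own clopen set. So $\xi$ refutes $\varphi$. By
\eqref{eq:wit}, $\psi$ implies $\psi^\circ$ under every valuation, so $\xi$
validates $\neg\psi$.
\end{proof}

\section{Introduction to Part II: Machines}

To prove a converse of Theorem~\ref{thm:tame}, one would like to interpret
Kripke frames in $T$-coalgebras. The following example shows the obstacle.

\begin{example}\label{ex:parity}
Let $TX$ be the set of finite subsets of $X$, regarded as the free
$\mathbb F_2$-vector space on $X$. Take the modality saying that an odd number
of successors satisfy its argument. It has infinite width. The truth value of a
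formula at a point is a polynomial over $\mathbb F_2$ in the bits of the
valuation, of degree bounded in terms of the formula alone. The disjunction of
$n$ bits has degree $n$. So no formula acts as a Kripke diamond over arbitrarily
large sets of successors.
\end{example}

We therefore simulate something weaker: deterministic machines with a counter
that may overlook a non-empty set, but never overlooks two sets whose sizes
differ by one.

A \emph{machine signature} $\Sigma$ consists of finitely many \emph{moves},
finitely many \emph{predicates}, and possibly a \emph{counter} $\#$. A
$\Sigma$-algebra is a Boolean algebra with a unary operation for each move and
for the counter, and a constant for each predicate.

\begin{definition}[machine]
A \emph{machine} $\Mbb$ consists of
\begin{enumerate}[(1)]
\item a non-empty set $X$ of states, a map $m:X\to X$ for each move, and a set
$\kappa\subseteq X$ for each predicate;
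\item a Boolean subalgebra $\gcal\subseteq\Pow X$ that contains the predicates
and is closed under preimages of moves;
\item if there is a counter, a countable set $R(x)\subseteq X$ for each state
$x$.
\end{enumerate}
It is \emph{standard} if $\gcal=\Pow X$ and all $R(x)$ are finite. If it is not
standard, we require that $R(x)$ does not depend on $x$.
\end{definition}

\begin{definition}[algebras of a machine]
A \emph{counting set} is a set $N\subseteq\Nbb$ that omits $0$ and meets
$\{n,n+1\}$ for every $n$. An \emph{$N$-algebra of $\Mbb$} is a
$\Sigma$-algebra on $\gcal$ in which each predicate denotes itself, each move
acts by $mU=m^{-1}(U)$, and
\[
x\in\#U\iff|R(x)\cap U|\in N\qquad\text{whenever $R(x)\cap U$ is finite.}
\]
Nothing is required when the intersection is infinite.
\end{definition}

Since $L$ may have no useful closed formulas, the interpretation needs a tuple
$q$ of parameters. An \emph{interpretation} of $\Sigma$ consists of a
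$\Lambda$-formula $\delta(q)$ and a $\Lambda$-formula $\tau_o(q,p)$ for each
symbol $o\in\Sigma$, with $p$ absent if $o$ is a predicate. For a
$\Lambda$-algebra $A$ and values $q$ in $A$, let $A^q$ be the Boolean algebra of
elements below $\delta(q)$, with the operations
$p\mapsto\delta(q)\wedge\tau_o(q,p)$.

Axioms hold for all values of their variables. We must therefore control $A^q$
for \emph{every} $q$, and not only for the intended one. This is the main
difficulty of the next section.

\section{Simulating Machines by Coalgebras}

\begin{thm}\label{thm:sim}
Let $\Sigma$ be a machine signature. Suppose that $\Lambda$ has a finite subset
$\Lambda_0$ whose width is at least $2$, and infinite if $\Sigma$ has a counter.
Then there are a counting set $N$, an interpretation of $\Sigma$, and a
$\Lambda_0$-pattern $\psi$ having $\delta$ as a substitution instance, such that
for every machine $\Mbb$ there is an $L$-algebra $A$ with the following
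properties.
\begin{enumerate}[\em(1)]
\item For every $q$, the algebra $A^q$ is trivial or is an $N$-algebra of
$\Mbb$. The second case occurs for some $q$.
\item $A$ validates $\psi\to\delta$.
\item If $\Mbb$ is standard, then $A$ is the complex algebra of a finitely
supported $T$-coalgebra.
\end{enumerate}
\end{thm}

The proof occupies this section. The symbols $F,C,D$ refer to $\Lambda_0$.

\head{Counting.} We use Simon's theorem \cite{Simon}: if at every input of a
Boolean function at most $s$ single-bit changes alter the value, then the
function depends on at most $s4^s$ bits. Given $a,b\in C$ and $U\subseteq J$,
let $v_U:C+J\to C$ be the identity on $C$, equal to $b$ on $U$, and equal to $a$
on $J\setminus U$.

\begin{lem}\label{lem:count}
If $\Lambda_0$ has infinite width, there are $a,b\in C$, a function
$g:\Nbb\to D$ with $g(0)\ne g(1)$, and elements $t_n\in T(C+n)$ for $n\geq1$,
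such that $F_{t_n}(v_U)=g(|U|)$ for all $U\subseteq n$.
\end{lem}

\begin{proof}
Some $\lambda\in\Lambda_0$ has infinite width. View $\lambda_t$, for $t\in TX$
with $X$ finite, as a Boolean function of $k|X|$ bits. By Simon's theorem there
are $X$, $t$ and $v:X\to C$ with arbitrarily many points at which a change of
colour alters $F_t(v)$. By the pigeonhole principle, we find an arbitrarily
large set $J$ of such points with the same old colour $a$ and the same new
colour $b$. Push $t$ along the map $X\to C+J$ that fixes $J$ and sends every
other $x$ to $v(x)$. The result $t'$ satisfies
$F_{t'}(v_{\{j\}})\ne F_{t'}(v_\emptyset)$ for all $j\in J$.

We can restrict to any $J'\subseteq J$ by pushing $J\setminus J'$ to $a\in C$.
This does not change the value at $v_U$ for $U\subseteq J'$. Given $n$, Ramsey's
theorem provides, for large enough $J$, a set $J'$ of size $n$ on which this
value depends only on $|U|$. So for each $n\ge1$ some triple $(a,b,g)$, with
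$g:\{0,\dots,n\}\to D$ and $g(0)\ne g(1)$, is realised in $T(C+n)$. The realised
triples are closed under restriction, and there are finitely many for each
$n$. K\"onig's lemma finishes the proof.
\end{proof}

If there is a counter, we put
\begin{equation}\label{eq:N}
N=\{n\mid g(n)\ne g(0)\text{ or }g(n+1)\ne g(1)\}.
\end{equation}
This is a counting set. Clearly $0\notin N$, and $n,n+1\notin N$ would give
$g(1)=g(n+1)=g(0)$. If there is no counter, any counting set will do.

\head{The frame.} As the width is at least 2, there are a finite set $P$ and
an element $f\in T(P+\{0,1\})$ for which $0$ and $1$ are essential. For $j=0,1$
fix colourings $\alpha_j,\alpha'_j$ of $P+\{0,1\}$ that differ only at $j$ and
satisfy $F_f(\alpha_j)\ne F_f(\alpha'_j)$.

Given $\Mbb$, we build a set $Y$ and give each point a \emph{structure} in $TY$
and a set of \emph{successors}. A point is a \emph{fork} $f(Q;y_0,y_1)$ if its
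structure is the image of $f$ along the injection that sends $P$ to a given copy
$Q\subseteq Y$ of $P$ and sends $j$ to $y_j$. Its successors are then the
elements of $Q\cup\{y_0,y_1\}$. A point $y$ is a \emph{leaf} if its structure
comes from an element of $T\{y\}$. Its only successor is then $y$. The set $Y$
consists of a finite part, which does not depend on $\Mbb$, and one cell for
each state.

\smallskip\emph{The finite part.} Choose $\ell\ge1$ and assign distinct words
of $\{0,1\}^\ell$, called addresses, to the symbols of $\Sigma$. Let $E$ be the
disjoint union of $P$, of $C$, of three points $e_\top,e_\bot,e_*$, and of a
\emph{marker} $\mu_\sigma$ for each binary word $\sigma$ of length at most
$\ell$. Enumerate $E$ as $e_0,\dots,e_\nu$, where $e_0=\mu_\varepsilon$ is the
marker of the empty word. Put $K=\nu+4$.

Form a binary tree $H$ with root $e_0$ as follows. The children of $e_i$ are
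$w_i$ and $e_{i+1}$. Here $e_{\nu+1}$ is a new childless node, and $w_i$ is the
root of a new complete binary tree $B_i$ of height $K+i$. The finite part
consists of $H$ and a new copy $P'$ of $P$. A node of $H$ with children
$y_0,y_1$ is the fork $f(P';y_0,y_1)$. The childless nodes and the points of
$P'$ are leaves.

\smallskip\emph{The cell of a state $x$.} It has a \emph{marked point}
$x_\sigma$ for $|\sigma|\le\ell$, where $x_\varepsilon=x$, and a point
$x'_\sigma$ for $|\sigma|<\ell$. These are the forks
\begin{align*}
x_\sigma&:\ f(P;x'_\sigma,\mu_\sigma),&
x'_\sigma&:\ f(P;x_{\sigma0},x_{\sigma1})&&(|\sigma|<\ell),\\
x_\sigma&:\ f(P;\mathrm{tg}_\sigma(x),\mu_\sigma)&&&&(|\sigma|=\ell).
\end{align*}
The target $\mathrm{tg}_\sigma(x)$ depends on the symbol with address $\sigma$.
For a move $m$ it is the state $m(x)$. For a predicate $\kappa$ it is $e_\top$
if $x\in\kappa$ and $e_\bot$ otherwise. For an unused address it is $e_\bot$.
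For the counter it is a further point $z_x$ of the cell.

The successors of $z_x$ are the elements of $C\cup\{e_*\}\cup R(x)$. Fix an
enumeration $r_1,r_2,\dots$ of $R(x)$ without repetitions that depends only on
this set. Let $t_x^n\in TY$ be the image of $t_{n+1}$ along the map that fixes
$C$ and sends the remaining points to $e_*,r_1,\dots,r_n$. If $|R(x)|=n$, the
structure of $z_x$ is $t^n_x$.

If $R(x)$ is infinite, we do not give $z_x$ a structure in $TY$. Instead, for
$\lambda\in\Lambda$, we let the value of $\lambda(v)$ at $z_x$ be the limit of
$\lambda_{t^n_x}(v)$ along a fixed non-principal ultrafilter on $\Nbb$. Any
finitely many such values agree with those of a single $t^n_x$, so sound
formulas of rank 1 are true at $z_x$.

\smallskip\emph{The algebra.} We have made $\Pow Y$ into an $L$-algebra. At
every point the modalities depend only on the successors, so \eqref{eq:wit}
applies. The cells together form finitely many copies of $X$. Let $A$ consist of
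the subsets of $Y$ whose trace on each copy belongs to $\gcal$.

This is a subalgebra. Let $v$ be a tuple from $A$. On a copy consisting of
forks, $\lambda(v)$ is a fixed function of the colours of the two successors
$y_0,y_1$. As functions of the state, these colours have fibres in $\gcal$, by
the closure properties of $\gcal$. On the copy of the points $z_x$, either
$\lambda(v)$ is constant or $\gcal=\Pow X$. If $\Mbb$ is standard, then
$A=\Pow Y$ and no limits were used. This proves Theorem~\ref{thm:sim}(3).

\head{Naming the points of $E$.} For each node $u$ of $H$ take a variable $c_u$
and tuples of variables $v_u,v'_u$. Let $q$ list all of them. Define patterns
$\eta_u$, starting at the childless nodes, by
\[
\eta_u=c_u\wedge\bigwedge_{u'\ne u}\neg c_{u'}\wedge
\bigwedge_{y\text{ a child of }u}\wit{v_y,v'_y}\eta_y .
\]
They are pairwise disjoint in every algebra. Call a value of $q$ in $A$
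\emph{good} if $\eta_{e_0}\ne\emptyset$.

\begin{lem}\label{lem:name}
There is a good $q$. For every good $q$ we have $\eta_e=\{e\}$ for all
$e\in E$.
\end{lem}

\begin{proof}
For existence let $c_u=\{u\}$. If $y$ is child number $j$ of $u$, let
$v_y,v'_y$ copy $\alpha_j,\alpha'_j$ on the successors of $u$ and be constant
elsewhere. These values lie in $A$, and $u\in\eta_u$ follows by induction.

For the second claim we use the Strahler rank of the successor graph. Every
point has $\rk\ge0$, and $\rk y\ge n+1$ means that $y$ has two distinct
successors of rank at least $n$. Leaves have rank $0$, and the rank of a node of
$B_i$ is its height. If all successors of $y$, with at most one exception, have
rank at most $n$, then $\rk y\le n+1$. We apply this three times.
\begin{itemize}
\item Descending from $i=\nu$ to $i=0$ gives $\rk e_i\le\nu+1$.
\item A marked point has at most one successor outside $E$, so its rank is at
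most $\nu+2$.
\item The successors of $x'_\sigma$ and of $z_x$ are marked or lie in $E$, so
these points have rank at most $\nu+3$.
\end{itemize}
Hence $W=\{y\in Y\mid\rk y\ge K\}$ is finite. It consists of the nodes of
height at least $K$ in the trees $B_i$.

Let $q$ be good. By \eqref{eq:wit}, each point of $\eta_u$ has a successor in
$\eta_y$ for each child $y$ of $u$. So all the sets $\eta_u$ are non-empty.
As they are disjoint, induction shows that for $u\in B_i$ each point of
$\eta_u$ has rank at least $\rk u$. The sets $\eta_u$ with $u\in W$ are
therefore $|W|$ disjoint non-empty subsets of $W$. Thus $\eta_u=\{\rho(u)\}$
for a permutation $\rho$ of $W$. Since $\rho$ does not decrease ranks and $W$ is
finite, it preserves ranks.

Now let $y\in\eta_{e_i}$. By disjointness $y\notin W$, and $y$ has the
successor $\rho(w_i)$, of rank $K+i$. The only edges that enter $W$ from outside
go from some $e_j$ to $w_j$, which has rank $K+j$. Hence $y=e_i$.
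\end{proof}

\head{Reading successors.} For $j=0,1$ and a formula $U$, define a colouring
$v$ as follows. On $\eta_e$ with $e\in P$ it is $\alpha_j(e)$. Outside these
sets it is $\alpha_j(1)$ on $U$ and $\alpha_j(0)$ on $\neg U$. Define $v'$ in
the same way from $\alpha'_j$, and put $\rd_j(U,p)=\wit{v,v'}p$.

\begin{lem}\label{lem:read}
Let $q$ be good and let $y$ be a fork $f(P;y_0,y_1)$ with $y_0\notin U$ and
$y_1\in U$. Then $y\in\rd_j(U,p)$ if and only if $y_j\in p$.
\end{lem}

\begin{proof}
On the successors of $y$, the colouring $v$ is $\alpha_j$. The colouring that
is $v'$ on $p$ and $v$ elsewhere restricts to $\alpha_j'$ if $y_j\in p$, and to
$\alpha_j$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Put
\[
\at_\sigma=\rd_1(\eta_{\mu_\sigma},\eta_{\mu_\sigma}),\qquad
\delta=\at_\varepsilon,\qquad \psi=\wit{v,v'}\eta_{e_0},
\]
where $v,v'$ in $\psi$ are tuples of new variables. Then $\delta$ is a
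substitution instance of the pattern $\psi$. If $q$ is not good, both are empty
and $A^q$ is trivial.

Let $q$ be good. By Lemma~\ref{lem:read}, $\at_\sigma$ contains every
$x_\sigma$. By \eqref{eq:wit} it contains no other marked point. The states are
the only points of $Y$ with successor $e_0$. Hence $\delta=X$ and
$\psi\subseteq X$. This proves (2), and shows that the Boolean algebra $A^q$ is
$\gcal$.

Lemma~\ref{lem:read} also gives
\begin{align*}
x_\sigma\in\rd_0\bigl(\eta_{\mu_\sigma},\rd_j(\at_{\sigma1},p)\bigr)
&\iff x_{\sigma j}\in p&&(|\sigma|<\ell),\\
x_\sigma\in\rd_0(\eta_{\mu_\sigma},p)
&\iff\mathrm{tg}_\sigma(x)\in p&&(|\sigma|=\ell).
\end{align*}
Composing these formulas along the prefixes of an address $\sigma$ yields a
formula $\go_\sigma(p)$ that holds at a state $x$ exactly when
$\mathrm{tg}_\sigma(x)\in p$. We interpret a move with address $\sigma$ by
$\go_\sigma(p)$, and a predicate by $\go_\sigma(\eta_{e_\top})$.

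For the counter, let $v[p]$ be the colouring that is $c$ on $\eta_c$ for
$c\in C$ and that, outside these sets, is $b$ on $p$ and $a$ on $\neg p$. We
interpret the counter by
\[
\go_\sigma\Bigl([F(v[p])\ne g(0)]\ \vee\ [F(v[p\vee\eta_{e_*}])\ne g(1)]\Bigr).
\]
If $p\subseteq X$ and $|R(x)\cap p|=n$ is finite, then at $z_x$ the two values
of $F$ are $g(n)$ and $g(n+1)$. This is also true when $R(x)$ is infinite,
since the sequences whose limits we took are then eventually constant. By
\eqref{eq:N}, $A^q$ is an $N$-algebra of $\Mbb$. None of the formulas depends on
$\Mbb$, so (1) is proved.
\end{proof}

\section{Introduction to Part III: Axioms for Machines}

Fix an interpretation as in Theorem~\ref{thm:sim}. A $\Sigma$-equation
$\epsilon$ translates effectively into a $\Lambda$-formula $\epsilon^*$: replace
each symbol $o$ by $\tau_o$ and relativise every subterm to $\delta$. For every
$\Lambda$-algebra $A$,
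\begin{equation}\label{eq:trans}
A\text{ validates }\epsilon^*\iff\text{every }A^q\text{ satisfies }\epsilon.
\end{equation}
We use three consequences of this.
\begin{enumerate}[(T1)]
\item If $\epsilon$ holds in all $\Sigma$-algebras satisfying a set $\Delta$ of
equations, then $L\oplus\Delta^*$ derives $\epsilon^*$, by the completeness of
equational logic.
\item $(\top=\bot)^*$ is equivalent to $\neg\delta$, and $\neg\delta$ implies
every $\epsilon^*$.
\item If all $N$-algebras of a machine satisfy $\Delta$ and refute $\epsilon$,
then $L\oplus\Delta^*$ does not derive $\epsilon^*$. If the machine is standard,
then $\Delta^*\not\models\epsilon^*$.
\end{enumerate}
A finite $\Delta^*$ is identified with its conjunction.

\head{Boundaries.} The counter will be used in one way only. Given a move $s$,
put
\[
\partial p=\#(p\wedge\neg sp)\vee\#(\neg p\wedge sp).
\]
In any $\Sigma$-algebra with $\#\bot=\bot$, the equation $sp=p$ implies
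$\partial p=\bot$. In a machine, on the other hand, $\partial$ notices a path
that starts inside a set and ends outside it.

\begin{lem}\label{lem:boundary}
In an $N$-algebra of a machine, let $R(x)$ consist of the distinct points
$s^n(y)$ for $0\le n<n_0$, where $n_0\le\infty$. Let $y\in U$. Assume that
$s^{n_0}(y)\notin U$ if $n_0$ is finite, and that $s^n(y)\notin U$ for all large
$n$ otherwise. Then $x\in\partial U$.
\end{lem}

\begin{proof}
The path leaves $U$ exactly once more often than it enters $U$, and both
numbers are finite. One of two consecutive numbers belongs to $N$.
\end{proof}

\head{Decision problems.} We rely on the following classical results.
\begin{enumerate}[(D1)]
\item The monadic second-order theory of countable sets with one unary function
is decidable \cite{Rabin}.
\item Some finitely presented monoid $M$ has a $\Sigma^0_1$-complete word
problem. This is the construction of \cite{Post} applied to a universal Turing
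machine.
\item There are a finite set $\Theta$ of tiles, with horizontal and vertical
matching relations, and a subset $\Theta_0$, for which the following problem is
$\Sigma^1_1$-complete. Given $\theta_0\dots\theta_n$, is there a tiling of
$\Nbb^2$ whose bottom row begins with this word and whose leftmost column
contains infinitely many tiles from $\Theta_0$?
\end{enumerate}
Statement (D3) is Harel's recurring domino theorem \cite{Harel} with the input
placed in the bottom row. To obtain this form, apply the coding of computations
by tilings to one fixed nondeterministic machine. Given a code of a recursive
tree, that machine guesses a branch and signals at its leftmost cell each time
it has verified another node.

\section{The Trichotomy}

\begin{prop}\label{prop:undec}
If $\Lambda$ is finite and has width at least $2$, then
$\{\varphi\mid\gamma\models\varphi\}$ is $\Sigma^0_1$-hard for some $\gamma$.
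\end{prop}

\begin{proof}
Take the generators of the monoid $M$ of (D2) as moves. Let $\Delta_M$ contain
$up=u'p$ for each defining relation $u=u'$, and put $\gamma=\Delta_M^*$. If two
words $u,u'$ are equal in $M$, then $\gamma\models(up=u'p)^*$ by (T1). Otherwise
consider the standard machine on $M$ whose moves are the right multiplications.
There $uU=\{x\mid xu\in U\}$, so its algebra satisfies $\Delta_M$ and refutes
$up=u'p$. Apply (T3).
\end{proof}

A $\Lambda$-algebra is \emph{$\sigma$-complete} if it has countable joins. The
operations need not preserve any joins. All complex algebras, of any functor
and any interpretation of the modalities, are $\sigma$-complete.

\begin{thm}\label{thm:incomplete}
Let $\Lambda$ be any signature containing a lifting of infinite width. Then
there are formulas $\gamma$ and $\delta$ such that $\neg\delta$ holds in every
$\sigma$-complete algebra validating $\gamma$, but is not derivable in
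$L\oplus\gamma$. Moreover, at least continuum many extensions of $L$ have the
same $\sigma$-complete algebras as $L\oplus\gamma$.
\end{thm}

\begin{proof}
Take moves $s,r,o,i$, predicates $h,\kappa$ and a counter. Let $\Delta$ say that
the moves are Boolean endomorphisms and that
\begin{gather*}
srp=rsp=p,\qquad isp=ip,\qquad h\le rh,\qquad oh=\top,\qquad ih=\bot,\\
\#\bot=\bot,\qquad op\wedge\neg ip\le\partial p.
\end{gather*}
Put $\gamma=\Delta^*$.

\emph{Every $\sigma$-complete model of $\Delta$ is trivial.} The elements
$h_n=r^nh$ increase with $n$, and the automorphism $r$ preserves joins. Let
\[
p=\bigvee_nh_n,\qquad a=\bigvee_n\,(h_{2n+1}\wedge\neg h_{2n}).
\]
Then $rp=p$, so $sp=p$ and $\partial p=\bot$. Also $a\wedge ra=\bot$ and
$p=h\vee a\vee ra$. From $ira=isra=ia$ we get $ia=i(a\wedge ra)=\bot$. Hence
$ip=\bot$, whereas $op\ge oh=\top$. The last axiom gives $\top\le\bot$.

If $A$ is $\sigma$-complete, so is each $A^q$. By \eqref{eq:trans}, a
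$\sigma$-complete algebra validating $\gamma$ thus validates $\neg\delta$.

\emph{$\Delta$ holds in a machine.} Let $X=\Zbb\cup\{\infty\}$. The moves $s$
and $r$ add $1$ and $-1$ and fix $\infty$. The moves $o$ and $i$ are constant,
with values $0$ and $\infty$. Let $h=\{n\in\Zbb\mid n\le0\}$ and $R(x)=\Nbb$,
and let
\[
\gcal=\{U\subseteq X\mid
\text{for all large $n$, }\ n\in U\Leftrightarrow\infty\in U\}.
\]
For $n\in\Nbb$, call this machine $\Mbb_n$ when $\kappa=\{n\}$. In each of its
$N$-algebras the last axiom holds by Lemma~\ref{lem:boundary}, and the other
axioms are immediate. By (T2) and (T3), $\neg\delta$ is not derivable.

Finally let $\epsilon_n$ be the equation $os^n\kappa=\bot$. It fails in $\Mbb_n$
and holds in every other $\Mbb_{n'}$. By (T3), the logics
$L\oplus\gamma\oplus\{\epsilon_n^*\mid n\in J\}$ for $J\subseteq\Nbb$ are
pairwise distinct. By (T2), the $\sigma$-complete algebras of each are exactly
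those of $L\oplus\neg\delta$.
\end{proof}

\begin{thm}\label{thm:rice}
If $\Lambda$ is finite and has infinite width, then it is undecidable, given
$\gamma$, whether $L\oplus\gamma$ is complete.
\end{thm}

\begin{proof}
Add to the machine signature of the previous proof the generators of $M$ and
one more move $o'$. Apply Theorem~\ref{thm:sim} to the enlarged signature. For
words $u,u'$ put
\[
\Delta_{u,u'}=\Delta\cup\Delta_M\cup
\{\,o'\bot=\bot,\ \ o'(u\kappa\wedge\neg u'\kappa)=\top\,\},\qquad
\gamma_{u,u'}=\Delta_{u,u'}^*\wedge(\psi\to\delta).
\]

Suppose that $u=u'$ in $M$. Then $\Delta_{u,u'}$ implies $\top=\bot$, so
$L\oplus\gamma_{u,u'}$ derives $\neg\delta$ and hence $\neg\psi$. Conversely,
$\neg\psi$ yields $\neg\delta$ by substitution, and therefore yields
$\gamma_{u,u'}$. So the logic equals $L\oplus\neg\psi$, which is complete by
Proposition~\ref{prop:pattern}.

Suppose that $u\ne u'$ in $M$. Form a machine on the disjoint union of
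$X=\Zbb\cup\{\infty\}$ and $M$. The moves $s,r$ act as before on $X$ and fix
$M$ pointwise. The generators act as before on $M$ and fix $X$ pointwise. The
moves $o,i,o'$ are constant, with values $0$, $\infty$ and the unit of $M$. Keep
$h$, let $R$ be constantly $\Nbb$, and let $\kappa=\{u\}\subseteq M$. Admit all
sets whose trace on $X$ lies in the previous $\gcal$. The $N$-algebras of this
machine satisfy $\Delta_{u,u'}$. By Theorem~\ref{thm:sim}(1,2), some $L$-algebra
validates $\gamma_{u,u'}$ and refutes $\neg\delta$. But
$\gamma_{u,u'}\models\neg\delta$, because $\Delta$ has no non-trivial
$\sigma$-complete model. So the logic is incomplete.
\end{proof}

\begin{thm}\label{thm:pi11}
If $\Lambda$ contains a lifting of infinite width, then
$\{\varphi\mid\gamma\models\varphi\}$ is $\Pi^1_1$-hard for some $\gamma$.
\end{thm}

\begin{proof}
Take moves $s$ (up), $e$ (right), $j$ (jump) and $\bar s,\bar e,\bar\jmath$.
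Take a counter, a predicate $\kappa$, and a predicate for each tile of (D3).
Write $h=\bigvee\Theta$. Let $\Delta'$ consist of equations saying that
\begin{enumerate}[(a)]
\item $s,e,j$ are Boolean automorphisms with inverses
$\bar s,\bar e,\bar\jmath$, and $sep=esp$;
\item the tiles are pairwise disjoint, and each tile $\theta$ satisfies
$\theta\le e\theta^{\rightarrow}\wedge s\theta^{\uparrow}$, where
$\theta^{\rightarrow}$ and $\theta^{\uparrow}$ are the joins of the tiles
allowed to the right of $\theta$ and above it;
\item $\kappa\le\bigvee\Theta_0$ and $\kappa\le j\kappa$;
\item $\#\bot=\bot$ and $p\wedge\neg jp\le\partial p$.
\end{enumerate}
Put $\gamma=(\Delta')^*$. For a word $\theta_0\dots\theta_n$ let
\[
\chi=\bigwedge_{a\le n}e^a\theta_a\wedge\neg\bar sh\wedge\neg\kappa\wedge
j\kappa .
\]
We show that a tiling as in (D3) exists if and only if
$\gamma\not\models(\chi=\bot)^*$.

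Given a tiling, form a standard machine on $\Zbb^2$. The moves $s,e$ are the
unit translations, and the tile predicates describe the tiling of $\Nbb^2$. Let
$\kappa$ consist of the points $(0,b)$ with $b>0$ that carry a tile from
$\Theta_0$. The set $\{(0,b)\mid b\le0\}\cup\kappa$ is ordered like $\Zbb$. Let
$j$ be the successor map on this set and the identity elsewhere. Let $R(x)$ be
the vertical segment from $x$ up to, but excluding, $j(x)$. Then (a)--(c) are
clear and (d) follows from Lemma~\ref{lem:boundary}. The origin lies in $\chi$.
Apply (T3).

Conversely, suppose that a coalgebra validates $\gamma$ and refutes
$(\chi=\bot)^*$. For its complex algebra $A$, some $A^q$ satisfies $\Delta'$
and has $\chi\ne\bot$. This $A^q$ is a powerset algebra, so its automorphisms
are preimage maps of permutations, which we denote by the same letters. Pick
$x\in\chi$. By (a) and (b), assigning to $(a,b)\in\Nbb^2$ the tile at the point
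$e^as^b(x)$ gives a tiling with the required bottom row.

Let $p=\{s^b(x)\mid b\in\Zbb\}$. Then $sp=p$, so (d) shows that $j$ maps $p$
into itself. The points $j^m(x)$ for $m\ge1$ lie in $\kappa$. They are pairwise
distinct, since $j$ is injective and $x\notin\kappa$. The set $h$ is closed
under the permutation $s$ and omits $s^{-1}(x)$, so it omits all $s^b(x)$ with
$b<0$. As $\kappa\subseteq h$, we conclude that $s^b(x)\in\kappa$ for infinitely
many $b\ge0$. By (c), this is the recurrence condition.
\end{proof}

We can now assemble the main theorem.

\begin{thm}[trichotomy]\label{thm:main}
Let $T$ be a set functor and $\Lambda$ a finite signature of width $w$.
\begin{enumerate}[\em(1)]
\item If $w\le1$, then every extension of $L$ is canonical, and the relation
$\gamma\models\varphi$ is decidable.
\item If $2\le w<\infty$, then every extension of $L$ is canonical, and the
relation $\gamma\models\varphi$ is recursively enumerable. For some fixed
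$\gamma$ it is $\Sigma^0_1$-complete.
\item If $w=\infty$, then some $L\oplus\gamma$ is incomplete, even for
$\sigma$-complete algebras, and the set of $\gamma$ for which $L\oplus\gamma$ is
complete is undecidable. For some fixed $\gamma$ the relation
$\gamma\models\varphi$ is $\Pi^1_1$-hard.
\end{enumerate}
\end{thm}

\begin{proof}
Item (3) collects Theorems~\ref{thm:incomplete}, \ref{thm:rice} and
\ref{thm:pi11}. Let $w$ be finite. Canonicity is Theorem~\ref{thm:tame}. That
theorem also shows that $\gamma\models\varphi$ is equivalent to derivability in
$L\oplus\gamma$, and to consequence over finitely supported coalgebras.

For (2), a formula of rank 1 in $n$ variables is sound if and only if it is true
at every $t\in T(2^n)$ under the valuation given by the projections. By
Lemma~\ref{lem:fingen} this can be decided from the finite table of the
functions $F_{t'}$ with $t'\in Tw$. So derivability is recursively enumerable.
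The lower bound is Proposition~\ref{prop:undec}.

For (1), Lemma~\ref{lem:fingen} shows that a finitely supported coalgebra
satisfies $F_{\xi(x)}(v)=g_x(v(s(x)))$ for a function $s:X\to X$ and labels
$g_x$ from the finite set $\{F_t\mid t\in T1\}$. Conversely, every such
labelled function comes from a coalgebra. If one of them validates $\gamma$ and
refutes $\varphi$ at $x$, so does its restriction to the countable set
$\{s^n(x)\mid n\in\Nbb\}$. Labellings and valuations are finite tuples of
subsets, and truth of a formula is first-order in these and $s$. Hence
$\gamma\models\varphi$ translates effectively into a monadic second-order
sentence about $s$, and (D1) applies.
\end{proof}

\begin{cor}
For any set functor and any signature, all finitely axiomatised extensions of
$L$ are complete if and only if every lifting in the signature has finite width.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{thm:incomplete}. For sufficiency, suppose that
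$\gamma\models\varphi$, and apply Theorem~\ref{thm:tame} to the finitely many
liftings occurring in $\gamma$ and $\varphi$.
\end{proof}

\begin{cor}\label{cor:KR}
Let $T$ preserve finite sets and weakly preserve cofiltered limits. The
following are equivalent.
\begin{enumerate}[\em(1)]
\item Every predicate lifting of $T$ has finite width.
\item Every extension of $L_T$ is canonical.
\item Every extension of $L_T$ is strongly complete.
\item Every extension of $L_T$ by one axiom is complete.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:LT} gives (1)$\Rightarrow$(2), and
Theorem~\ref{thm:incomplete} gives (4)$\Rightarrow$(1). The implications
(2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}[(1)]
\item As a bound valid for all functors, $\Pi^1_1$ is optimal. For the finite
powerset functor, point-generated frames are countable and validity in such a
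frame is arithmetical in the frame. So consequence is $\Pi^1_1$.
\item The proof of Theorem~\ref{thm:pi11} constructs finitely supported
coalgebras in one direction and allows arbitrary operations on a powerset in the
other. It therefore applies to every semantics between finitely supported
$T$-coalgebras and neighbourhood frames.
\end{enumerate}
\end{rem}

\section{Conclusion}

\noindent\textbf{Summary}\ Whether a coalgebraic logic stays complete under
arbitrary additional axioms is determined by the restriction of the functor and
its modalities to finite sets. For a finite signature of finite width, Part I
gives a J\'onsson-Tarski representation that preserves every equation. In
infinite width, Simon's theorem and Ramsey's theorem produce a counter, and
Part II makes it available to axioms without using constants or monotonicity.
Part III shows that this counter suffices for incompleteness, for the
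undecidability of completeness, and for $\Pi^1_1$-hardness. Thus the
restrictions on axioms in generic completeness theorems such as
\cite{PS,DP,FS} cannot be dropped for any logic with a modality of infinite
width.

\head{Further work} Our results classify functors and signatures. They do not
classify the complete axioms of a given logic of infinite width, and
Theorem~\ref{thm:rice} excludes a decidable classification. We leave three
questions open. Does Blok's dichotomy \cite{Blok}, that a logic shares its
frames with either no other logic or with continuum many, hold for every
functor and finite signature? Is consequence over neighbourhood frames as hard
as second-order logic for every rank 1 logic of infinite width, including that
of Example~\ref{ex:parity}? And can the incomplete axiom always be chosen of
modal depth two, the first depth not covered by \cite{Lewis,FS}?

\end{document}
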